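\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Err}{\mathcal E}
\newcommand{\MI}{\mathbf I}
\newcommand{\one}{\mathbf 1}
\newcommand{\vre}{\varepsilon}
\newcommand{\Hel}{\operatorname{Hel}}
\newcommand{\diam}{\operatorname{diam}}

\title[Recurrence under Dini twists]{Dynamical Borel--Cantelli Lemma for Recurrence under Dini Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how regular a function $f$ has to be for the set of points $x$ with $d(T^nx,f(x))<\psi(n)$ infinitely often to obey the expected zero--one law. For uniformly mixing expanding systems of dimension $\delta$, the law holds whenever $f$ has a modulus of continuity $\omega$ with $\int_0^1\omega(t)^\delta\,dt/t<\infty$. For every other modulus both halves of the law fail, already for the doubling map and the Cantor set. This extends a theorem of Kleinbock and Zheng on Lipschitz twists, replaces positive measure by full measure in it, and removes its distortion and conformality hypotheses. We also count the solutions, with an error term of iterated logarithm size.
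\end{abstract}

\maketitle

\section{Introduction}

In what follows $(X,d)$ is a compact metric space, $\mu$ is a Borel probability measure on $X$, and $T:X\to X$ is a Borel map preserving $\mu$. By Poincar\'e's theorem almost every orbit comes back arbitrarily close to its initial point, and Boshernitzan \cite{Bo} found a general rate for these returns. The shrinking target problem asks instead how fast a typical orbit approaches a point chosen in advance; see \cite{Ph,CK,FMP}. Kleinbock and Zheng \cite{KZ} treated the two questions together by letting the target depend on the initial point. For a Borel function $f:X\to X$, called the \textsl{twist}, and for $\psi:\N\to[0,\infty)$, put
\begin{gather*}
A_n:=\big\{x\in X: d\big(T^nx,f(x)\big)<\psi(n)\big\},\\
R_T^f(\psi):=\limsup_{n\to\infty}A_n,\qquad S_N(x):=\sum_{n=1}^N\one_{A_n}(x).
\end{gather*}
Recurrence is the case $f=\operatorname{Id}$, and constant $f$ gives shrinking targets. If $\mu$ has dimension $\delta$, one expects $R_T^f(\psi)$ to be null or conull according as
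\begin{equation}\label{series}
\sum_{n=1}^\infty\psi(n)^\delta
\end{equation}
converges or diverges.

For piecewise Lipschitz $f$ and a class of conformal expanding systems, it is proved in \cite{KZ} that $R_T^f(\psi)$ has positive measure exactly when \eqref{series} diverges. Full measure is obtained there if $f$ commutes with $T$ or if $T$ has a pseudo-Markov partition, and the general case is left open. L\"u, Wang and Wu \cite{LWW} proved the zero--one law for $\beta$-transformations. Later Zheng \cite{Zh} studied systems with exponential decay of correlations, and Li and Ma \cite{LM} exponentially mixing piecewise expanding maps of $[0,1]^d$. In all these works the twist is Lipschitz or piecewise Lipschitz. For $f=\operatorname{Id}$ there are also asymptotic formulas for $S_N$ and its variants \cite{Pe,He,LLSV,HLV,PR}, surveyed in \cite{HeLV}. They rest on exponential mixing, and their best error term is $O\big(\Psi^{1/2}(\log\Psi)^{3/2+\vre}\big)$, where $\Psi$ is the main term.

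The aim of this paper is to find the exact regularity of $f$ that the zero--one law requires, and to count solutions for such $f$ under a summable rate of mixing.

\smallskip

We first list the assumptions. Fix at most countably many disjoint Borel sets $X_i$ whose union is conull. The nonempty sets $X_{i_1}\cap T^{-1}X_{i_2}\cap\dots\cap T^{-(m-1)}X_{i_m}$ are the \textsl{cylinders of order $m$}; they form a family $\F_m$, and we put
$$\sigma_m:=\sup_{J\in\F_m}\diam J,\qquad K_J:=\inf_{x,y\in J,\ x\ne y}\frac{d(T^mx,T^my)}{d(x,y)}\quad(J\in\F_m).$$
Balls $B(y,r)$ are open and centered in $X$, and are empty if $r\le0$.

\begin{itemize}
\item \underline{Ahlfors regularity}: there are $\delta,\eta_1,\eta_2,r_0>0$ with
\begin{equation}\label{ar}
\eta_1r^\delta\le\mu\big(B(y,r)\big)\le\eta_2r^\delta\qquad(y\in X,\ 0<r<r_0).
\end{equation}
\item \underline{Uniform mixing}: there is a summable sequence $(a_n)$ such that, for all $n\ge1$, all balls $E$ and all Borel sets $F$,
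\begin{equation}\label{em}
\big|\mu(E\cap T^{-n}F)-\mu(E)\mu(F)\big|\le a_n\mu(F).
\end{equation}
\item \underline{Expansion}: each $X_i$ is open, $T$ is continuous on it, and
\begin{equation}\label{ex}
\lim_{m\to\infty}\inf_{J\in\F_m}K_J=\infty,\qquad \sup_m\sum_{J\in\F_m}K_J^{-\delta}<\infty.
\end{equation}
\end{itemize}

\begin{remark}
These are the hypotheses of \cite{KZ}, which go back to \cite{HLSW}, with bounded distortion and conformality deleted. In \cite{KZ} the set $F$ in \eqref{em} is a ball; under \eqref{ar} this makes no difference, by Lemma \ref{vitali}.
\end{remark}

A \textsl{modulus} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that tends to $0$ at $0$. We call $f$ \textsl{piecewise $\omega$-continuous} if there are countably many Borel sets $Y_j$ with conull union, and constants $c_j$, such that
$$d\big(f(x),f(x')\big)\le c_j\,\omega\big(d(x,x')\big)\qquad(x,x'\in Y_j).$$
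We say that $\omega$ is \textsl{$\delta$-Dini} if
$$\int_0^1\frac{\omega(t)^\delta}{t}\,dt<\infty.$$
This includes all H\"older moduli, and also $(\log\frac1t)^{-\alpha}$ (for small $t$) when $\alpha>1/\delta$.

\begin{theorem}\label{main}
Assume \eqref{ar}--\eqref{ex}, and let $f$ be piecewise $\omega$-continuous, where $\omega$ is $\delta$-Dini. Then for every $\psi:\N\to[0,\infty)$
$$\mu\big(R_T^f(\psi)\big)=\begin{cases}0&\text{if \eqref{series} converges,}\\ 1&\text{if \eqref{series} diverges.}\end{cases}$$
If \eqref{series} diverges and $\psi(n)\to0$, then for almost every $x$ all limit points of $S_N(x)/\sum_{n\le N}\psi(n)^\delta$ lie in $[\eta_1,\eta_2]$.
\end{theorem}

The condition on $\omega$ cannot be relaxed at all. For $0<\rho\le1/2$ let $X_\rho\subset[0,1]$ be the attractor of the maps $x\mapsto\rho x$ and $x\mapsto\rho x+1-\rho$, with its natural expanding map $T$ and the measure $\mu$ giving the two maps equal weight. This system satisfies \eqref{ar}--\eqref{ex} with $\rho^\delta=1/2$; see \cite[\S7]{KZ}. It is the doubling map for $\rho=1/2$, and multiplication by $3$ on the middle third Cantor set for $\rho=1/3$.

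\begin{theorem}\label{sharp}
Let $X=X_\rho$, and let $\omega$ be any modulus that is not $\delta$-Dini. Then each of the following occurs for some piecewise $\omega$-continuous $f$ and some positive nonincreasing $\psi$ tending to $0$:
\begin{itemize}
\item[(a)] the series \eqref{series} converges and $\mu\big(R_T^f(\psi)\big)=1$;
\item[(b)] the series \eqref{series} diverges and $\mu\big(R_T^f(\psi)\big)=0$.
\end{itemize}
\end{theorem}

Theorem \ref{main} comes from a counting statement in which neither \eqref{ar} nor \eqref{ex} is assumed. Write $\xi_n(x)=i$ if $T^nx\in X_i$, and $\xi[a,b):=(\xi_a,\dots,\xi_{b-1})$. For probability vectors $p,p'$ let $\Hel(p,p'):=\|\sqrt p-\sqrt{p'}\|_{\ell^2}$ be their Hellinger distance. For random variables $U,W$ with countably many values, let $h(U,W)$ be the Hellinger distance from their joint law to the product of their laws. The new assumption is
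\begin{itemize}
\item \underline{Decoupling}:
\begin{equation}\label{dec}
\sum_{k=0}^\infty h\Big(\xi[0,2^k),\ \xi[2^{k+1},2^{k+3})\Big)^2<\infty.
\end{equation}
\end{itemize}

\begin{remark}\label{wb}
We prove in Proposition \ref{decprop} that \eqref{ar}--\eqref{ex} imply \eqref{dec}. Another sufficient condition is $\sum_n\beta(n)/n<\infty$, where $\beta(n)$ are the weak Bernoulli coefficients of the partition. Indeed $\Hel(p,p')^2\le\|p-p'\|_{\ell^1}$, so the $k$th term of \eqref{dec} is at most $2\beta(2^k)$.
\end{remark}

Put $\Err(t):=\sqrt{(t+1)\log\log(t+16)}$.

\begin{theorem}\label{count}
Assume \eqref{em} and \eqref{dec}. Let $\omega$ be a modulus, and let $Y$ be a Borel set with $d\big(f(x),f(x')\big)\le\omega\big(d(x,x')\big)$ for all $x,x'\in Y$. For $\psi:\N\to[0,\infty)$ put
$$\vre_n:=2\sigma_{\lceil n/4\rceil}+2\omega(\sigma_{\lceil n/4\rceil}),\qquad \Psi^\pm_N(x):=\sum_{n=1}^N\mu\Big(B\big(f(x),\psi(n)\pm\vre_n\big)\Big).$$
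Then for almost every $x\in Y$ there is $C(x)$ such that for all $N$
$$\Psi_N^-(x)-C(x)\Err\big(\Psi_N^-(x)\big)\le S_N(x)\le\Psi_N^+(x)+C(x)\Err\big(\Psi_N^+(x)\big).$$
\end{theorem}

The two bounds agree when thin annuli have small measure, that is, when for some $C,\kappa>0$
\begin{equation}\label{ann}
\mu\big(B(y,r+t)\big)-\mu\big(B(y,r)\big)\le Ct^\kappa\qquad(y\in X,\ r\ge0,\ t>0).
\end{equation}

\begin{corollary}\label{asym}
Assume either \eqref{ar}--\eqref{ex}, or \eqref{em}, \eqref{dec} and exponential decay of $\sigma_m$. Assume also \eqref{ann}, and let $f$ be piecewise $\omega$-continuous, where $\omega$ is $\kappa$-Dini. Then for every $\psi$ and almost every $x$,
$$S_N(x)=\Psi_N(x)+O_x\Big(\Err\big(\Psi_N(x)\big)\Big),\quad\text{where }\ \Psi_N(x):=\sum_{n=1}^N\mu\Big(B\big(f(x),\psi(n)\big)\Big).$$
\end{corollary}

The order of the error is best possible. For the doubling map of $[0,1]$ with $f\equiv0$ and $\psi\equiv1/2$, the function $S_N$ counts zeros in a binary expansion, and the law of the iterated logarithm applies.

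\begin{remark}
To our knowledge this error term is new even for $f=\operatorname{Id}$. For fixed targets, errors of this size follow from the invariance principles in \cite{HNTV,RS} under the conditions of those papers. For Lipschitz $f$, and with all the hypotheses of \cite{KZ}, the step from positive to full measure can also be approached through the general criteria of \cite{BHV}, which do not address rough twists or counting. Some of the papers quoted above treat targets other than balls, or hyperbolic maps; we do not cover those cases.
\end{remark}

The idea of the proof is the following. At times $n$ between $2^{k+1}$ and $2^{k+2}$, the point $f(x)$ is known accurately enough from the first $2^k$ symbols of $x$. Condition \eqref{dec} lets us treat these symbols as independent of the stretch of orbit in question, and what remains is a shrinking target problem. The condition itself is deduced from \eqref{ar}--\eqref{ex} by bounding the mutual information between the past and the future.

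\smallskip

In \S\ref{more} we draw some first consequences of the assumptions. Sections \ref{expo} and \ref{decoup} contain the two main estimates, and \S\S\ref{pfcount}--\ref{pfmain} the proofs of Theorems \ref{count} and \ref{main} and of Corollary \ref{asym}. Examples are given in \S\ref{examples}, and Theorem \ref{sharp} is proved in \S\ref{pfsharp}.

\section{More about the assumptions}\label{more}

By a \textsl{cylinder set} we mean a union of cylinders of a common order. Up to null sets, cylinder sets form an algebra stable under $T^{-1}$.

\begin{lemma}\label{vitali}
Assume \eqref{ar}. If \eqref{em} holds whenever $F$ is a ball, then it holds for all Borel $F$. If moreover the cylinders are open, then for every cylinder set $Z$
\begin{equation}\label{cylmix}
\lim_{n\to\infty}\ \sup_{\mu(F)>0}\left|\frac{\mu(Z\cap T^{-n}F)}{\mu(F)}-\mu(Z)\right|=0.
\end{equation}
\end{lemma}

\begin{proof}
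The measure $\mu$ is doubling. Apply Vitali's covering theorem \cite[Theorem 1.6]{Hei} to the balls whose bounding spheres are null. It shows that every open set is, up to a null set, a countable disjoint union of balls contained in it. Summing over these balls gives \eqref{em} for open $F$. Outer regularity and the invariance of $\mu$ then give it for Borel $F$.

Given $\eta>0$, choose disjoint balls $E_1,\dots,E_l\subset Z$ of total measure more than $\mu(Z)-\eta$. Then $\mu(Z\cap T^{-n}F)\ge(\mu(Z)-\eta-la_n)\mu(F)$. The same argument for the union of the remaining cylinders of that order gives the opposite bound.
\end{proof}

Under the expansion assumption the cylinders are open, so \eqref{cylmix} is available.

\begin{lemma}\label{geom}
Assume \eqref{ar} and \eqref{ex}. There are $c>0$ and $0<\lambda<1$ such that $\sigma_m\le c\lambda^m$ for all $m$, and
\begin{equation}\label{upper}
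\mu(J\cap T^{-m}F)\le cK_J^{-\delta}\mu(F)\qquad(J\in\F_m,\ F\text{ Borel}).
\end{equation}
\end{lemma}

\begin{proof}
Choose $m_0$ with $K_J\ge2$ for all $J\in\F_{m_0}$. If $x,y\in J\in\F_m$ and $l=\lfloor m/m_0\rfloor$, then $2^ld(x,y)\le d(T^{lm_0}x,T^{lm_0}y)\le\diam X$. This is the first claim.

The set $J\cap T^{-m}F$ is the image of a subset of $F$ under $(T^m|_J)^{-1}$, which is $K_J^{-1}$-Lipschitz. Hence its $\delta$-dimensional Hausdorff measure is at most $K_J^{-\delta}$ times that of $F$. By \eqref{ar}, this Hausdorff measure is comparable to $\mu$ on Borel sets.
\end{proof}

\section{An exponential estimate}\label{expo}

This section concerns fixed targets and uses only \eqref{em}. The proof is an exponential form of Gordin's martingale approximation \cite{Go}. Put $A:=1+\sum_na_n$.

\begin{lemma}\label{explemma}
Assume \eqref{em}. Let $E_1,\dots,E_N$ be balls, possibly empty, and put $\Psi=\sum_n\mu(E_n)$ and $D=\sum_n\one_{E_n}\circ T^n-\Psi$. Then
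$$\E\, e^{sD}\le e^{16As^2\Psi}\qquad\text{for }|s|\le s_0:=\frac1{8A}.$$
\end{lemma}

\begin{proof}
Let $\mathcal G_n$ be the $\sigma$-algebra of the sets $T^{-n}F$ with $F$ Borel; it decreases with $n$. Put
$$g_n=\one_{E_n}\circ T^n-\mu(E_n),\qquad H_n=\E[g_1+\dots+g_n\mid\mathcal G_n],\qquad H_0=0.$$
By \eqref{em}, $|\E[g_j\mid\mathcal G_n]|\le a_{n-j}$ for $j<n$, so $|H_n|\le A$. Also $\E[H_{n-1}\mid\mathcal G_n]=H_n-g_n$.

Let $|t|\le1/(4A)$, so that $1+tH_n\ge1/2$. From $1-z\le e^{-z}$ and
$$\frac{tg_n}{1+tH_n}=tg_n-\frac{t^2g_nH_n}{1+tH_n}$$
we obtain
$$1+t(H_n-g_n)\le(1+tH_n)\exp\big(-tg_n+2At^2|g_n|\big).$$
Put $Z_n=\exp\sum_{n<j\le N}(tg_j-2At^2|g_j|)$. Since $Z_{n-1}$ is $\mathcal G_n$-measurable,
$$\E\big[(1+tH_{n-1})Z_{n-1}\big]=\E\big[(1+t(H_n-g_n))Z_{n-1}\big]\le\E\big[(1+tH_n)Z_n\big].$$
Therefore $\E Z_0\le\E(1+tH_N)=1$. Now $\sum_j|g_j|\le D+2\Psi$, so with $s=t-2At^2$ we get $\E e^{sD}\le e^{4At^2\Psi}$. Finally $|t|\le2|s|$, and $s$ takes every value in $[-s_0,s_0]$.
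\end{proof}

\section{A decoupling estimate}\label{decoup}

In this section we assume \eqref{ar}--\eqref{ex} and prove

\begin{proposition}\label{decprop}
Conditions \eqref{ar}--\eqref{ex} imply \eqref{dec}.
\end{proposition}

For $J\in\F_a$ and an integer $g\ge0$ define
$$\nu_g(J):=\sup_F\frac{\mu(J\cap T^{-(a+g)}F)}{\mu(F)},\qquad C_g:=\sup_a\sum_{J\in\F_a}\nu_g(J),$$
where $F$ runs over cylinder sets of positive measure. The sequence $C_g$ is nonincreasing, $C_g\ge1$, and $C_0<\infty$ by \eqref{upper} and \eqref{ex}. The next lemma is modeled on Bradley's dichotomy for the $\psi$-mixing coefficients \cite{Br}.

\begin{lemma}\label{toone}
$C_\infty:=\lim_{g\to\infty}C_g=1$.
\end{lemma}

\begin{proof}
Fix $a$, a finite family $\mathcal A\subset\F_a$, and for each $I\in\mathcal A$ a cylinder set $F_I$ such that $Z_I:=I\cap T^{-a}F_I$ has positive measure. We claim that
\begin{equation}\label{square}
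C_0\ge C_\infty\sum_{I\in\mathcal A}\frac{\mu(Z_I)}{\mu(F_I)}.
\end{equation}
Taking the supremum over all choices then gives $C_0\ge C_\infty C_0$, as required.

Let $0<\eta<\min_I\mu(Z_I)$. Choose $g$ with $C_g<C_\infty+\eta$. Choose $n\ge a$ such that the supremum in \eqref{cylmix} is less than $\eta$ for all the sets $Z_I$ and $T^{-a}F_I$. Since $C_{g+n}\ge C_\infty$, there are $b$, a finite family $\mathcal A'\subset\F_b$, and cylinder sets $F'_J$ of positive measure such that, with $G_J=T^{-n}F_J'$,
$$\sum_{J\in\mathcal A'}v_J>C_\infty-\eta,\qquad\text{where }\ v_J:=\frac{\mu(J\cap T^{-(b+g)}G_J)}{\mu(G_J)}.$$
The numbers $e_J:=\nu_g(J)-v_J$ are nonnegative and their sum is less than $2\eta$. For $I\in\mathcal A$ and $J\in\mathcal A'$,
\begin{align*}
\mu\big(J\cap T^{-(b+g)}(Z_I\cap G_J)\big)&\ge v_J\mu(G_J)-\nu_g(J)\mu(G_J\smallsetminus Z_I)\\
&=\nu_g(J)\mu(Z_I\cap G_J)-e_J\mu(G_J)\\
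&\ge\big(\nu_g(J)(\mu(Z_I)-\eta)-e_J\big)\mu(G_J).
\end{align*}
The set on the left equals $Q_{IJ}\cap T^{-(b+g+a)}F_{IJ}$, where
$$Q_{IJ}=J\cap T^{-(b+g)}I,\qquad F_{IJ}=F_I\cap T^{-(n-a)}F_J'.$$
By the choice of $n$, $\mu(F_{IJ})=\mu(T^{-a}F_I\cap G_J)\le(\mu(F_I)+\eta)\mu(G_J)$. Up to null sets, the $Q_{IJ}$ are disjoint unions of cylinders of order $b+g+a$. So the sum of $\nu_0$ over the cylinders making up $Q_{IJ}$ is at least
$$\frac{\nu_g(J)(\mu(Z_I)-\eta)-e_J}{\mu(F_I)+\eta}.$$
Summing over $J$ and $I$ we get
$$C_0\ge\sum_{I\in\mathcal A}\frac{(C_\infty-\eta)(\mu(Z_I)-\eta)-2\eta}{\mu(F_I)+\eta},$$
and \eqref{square} follows on letting $\eta\to0$.
\end{proof}

We write $\MI(U;W)$ and $\MI(U;W\mid V)$ for mutual and conditional mutual information, with natural logarithms. We use their nonnegativity and the chain rule, which hold for countable alphabets without any finiteness of entropy; see \cite{Gr}. Put
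$$\gamma(t):=\MI\big(\xi_0;\xi_t\mid\xi[1,t)\big)\qquad(t\ge1).$$
The chain rule, applied in each argument, and stationarity give the familiar identity
\begin{equation}\label{chain}
\MI\big(\xi[0,b);\,\xi[c,e)\mid\xi[b,c)\big)=\sum_{0\le i<b}\ \sum_{c\le i'<e}\gamma(i'-i)\qquad(0<b\le c<e).
\end{equation}

\begin{lemma}\label{info}
$\sum_{t\ge1}t\gamma(t)\le\log C_0$.
\end{lemma}

\begin{proof}
Let $U=\xi[0,m)$ and $V=\xi[m,2m)$. The conditional probability of $J\in\F_m$ given any value of $V$ is at most $\nu_0(J)$. By Jensen's inequality,
$$\MI(U;V)\le\sum_{J\in\F_m}\mu(J)\log\frac{\nu_0(J)}{\mu(J)}\le\log C_0.$$
On the other hand $\MI(U;V)\ge\sum_{t\le m}t\gamma(t)$ by \eqref{chain}. Let $m\to\infty$.
\end{proof}

The contraction in the next proof is an instance of a known principle for stochastic matrices; compare \cite{CIR}.

\begin{lemma}\label{contract}
Let $U,V,W$ be random variables with countably many values. Suppose that the conditional probabilities $Q(u|v)=\mu(U=u\mid V=v)$ satisfy $Q(u|v)\le\nu(u)$, where $\sum_u\nu(u)\le1+\frac1{32}$. Then
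$$h(U,W)\le\sqrt{\MI(U;W\mid V)}+\tfrac12h(V,W).$$
\end{lemma}

\begin{proof}
For a probability vector $p$ on the values of $V$ write $Qp(u)=\sum_vQ(u|v)p(v)$. We first show that
\begin{equation}\label{half}
\Hel(Qp,Qp')\le\tfrac12\Hel(p,p').
\end{equation}
The quantity $\chi(p,p')=\sum(p-p')^2/(p+p')$ lies between $\Hel(p,p')^2$ and $2\Hel(p,p')^2$. Write $\bar p=(p+p')/2$ and $p-p'=2\varphi\bar p$. Then $\sum\varphi\bar p=0$ and $\chi(p,p')=2\sum\varphi^2\bar p$. The differences $\Delta(u,v)=Q(u|v)-Q\bar p(u)$ satisfy
$$\sum_v\bar p(v)|\Delta(u,v)|\le2Q\bar p(u),\qquad\sum_u|\Delta(u,v)|\le\frac1{16}.$$
The second bound holds because $Q(\cdot|v)$ and $Q\bar p$ are both within $1/32$ of $\nu$ in $\ell^1$. Since $(Qp-Qp')(u)=2\sum_v\varphi(v)\bar p(v)\Delta(u,v)$, the Cauchy--Schwarz inequality gives
$$\chi(Qp,Qp')\le4\sum_{u,v}\varphi(v)^2\bar p(v)|\Delta(u,v)|\le\tfrac18\chi(p,p').$$
This proves \eqref{half}.

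Denote laws by $p_U$, $p_{UW}$ and so on, and let $q(u,w)=\sum_vQ(u|v)p_{VW}(v,w)$. The relative entropy of $p_{UVW}$ with respect to $Q(u|v)p_{VW}(v,w)$ is $\MI(U;W\mid V)$. Relative entropy dominates $\Hel^2$, and $\Hel$ does not increase on passing to marginals. Hence $\Hel(p_{UW},q)^2\le\MI(U;W\mid V)$. By \eqref{half},
$$\Hel(q,p_U\otimes p_W)^2=\sum_wp_W(w)\Hel(Qp_{V|W=w},Qp_V)^2\le\tfrac14h(V,W)^2.$$
The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decprop}]
By Lemma \ref{toone} there is $g=2^l$ with $C_g\le1+\frac1{32}$. Let $k\ge l+2$, and put $L=k-l-1$ and $W=\xi[2^{k+1},2^{k+3})$. With $c_j=2^{k+1}-2^{k-j}$, define
$$V_0=\xi[0,c_0)=\xi[0,2^k),\qquad V_j=\xi[c_{j-1}+g,c_j)\quad(1\le j\le L).$$
For $j\ge1$ the block $V_j$ has length $2^{k-j}-g\ge2^{k-j-1}$. It lies between $V_{j-1}$ and $W$, and a gap of length $g$ separates it from $V_{j-1}$. By stationarity and the choice of $g$, Lemma \ref{contract} applies to the triple $V_{j-1},V_j,W$.

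Enlarging $V_{j-1}$ and $W$ to blocks adjacent to $V_j$ can only increase $\MI(V_{j-1};W\mid V_j)$. In \eqref{chain} each value $t$ of $i'-i$ occurs at most $t$ times. Therefore
$$\MI(V_{j-1};W\mid V_j)\le I_{k,j}:=\sum_{2^{k-j-1}\le t<2^{k+3}}t\gamma(t).$$
Iterating Lemma \ref{contract} and using $h\le\sqrt2$, we obtain
$$h(V_0,W)\le\sum_{j=1}^L2^{1-j}\sqrt{I_{k,j}}+2^{-L}\sqrt2.$$
For fixed $j$, each $t$ occurs in $I_{k,j}$ for at most $j+4$ values of $k$. So $\sum_kI_{k,j}\le(j+4)\log C_0$ by Lemma \ref{info}. By Minkowski's inequality the right-hand side above is square summable in $k$.
\end{proof}

\section{Proof of Theorem \ref{count}}\label{pfcount}

\subsection*{Step 1: freezing the twist}
For $k\ge0$ put
\begin{gather*}
U_k=\xi[0,2^k),\qquad W_k=\xi[2^{k+1},2^{k+3}),\qquad\Lambda_k=\N\cap[2^{k+1},2^{k+2}),\\
\tau_k=\sigma_{2^k},\qquad\omega_k=\omega(\tau_k).
\end{gather*}
Note that $2\tau_k+2\omega_k\le\vre_n$ for $n\in\Lambda_k$. In each $J\in\F_{2^k}$ choose a point $x_J$, lying in $Y$ if $J$ meets $Y$. Let $z_k(x)=x_J$ for $x\in J$. Then $f(z_k(x))$ is a function $y_k(U_k)$ of $U_k$. For $n\in\Lambda_k$, the point $z_k(T^nx)$ is a function $z_{k,n}(W_k)$ of $W_k$.

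For $n\in\Lambda_k$ and arbitrary values $u$ of $U_k$ and $w$ of $W_k$, let $\zeta_n^\pm(u,w)$ be the indicator of the inequality
$$d\big(z_{k,n}(w),y_k(u)\big)<\psi(n)\pm(\tau_k+\omega_k),$$
and put
$$B_n^\pm(u)=B\big(y_k(u),\psi(n)\pm(2\tau_k+\omega_k)\big).$$
For every $u$ and almost every $x$, the triangle inequality gives
\begin{equation}\label{compare}
\zeta_n^+\big(u,W_k(x)\big)\le\one_{B_n^+(u)}(T^nx),\qquad\zeta_n^-\big(u,W_k(x)\big)\ge\one_{B_n^-(u)}(T^nx).
\end{equation}
Abbreviate $\zeta_n^\pm=\zeta_n^\pm(U_k,W_k)$ and $\mu_n^\pm=\mu\big(B_n^\pm(U_k)\big)$. For almost every $x\in Y$ we have $d\big(y_k(U_k),f(x)\big)\le\omega_k$, and hence
\begin{gather*}
\zeta_n^-\le\one_{A_n}\le\zeta_n^+,\\
\mu_n^-\ge\mu\big(B(f(x),\psi(n)-\vre_n)\big),\qquad\mu_n^+\le\mu\big(B(f(x),\psi(n)+\vre_n)\big).
\end{gather*}

Fix a sign, and drop it from $\zeta_n^\pm$ and $\mu_n^\pm$. Fix also a residue class $\mathcal K$ of nonnegative integers modulo $3$, and put
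$$\mathcal T=\bigcup_{k\in\mathcal K}\Lambda_k,\qquad P_N=\sum_{n\in\mathcal T,\,n\le N}\mu_n.$$
It suffices to prove that for almost every $x$ and all $N$
\begin{equation}\label{goal}
\pm\sum_{n\in\mathcal T,\,n\le N}(\zeta_n-\mu_n)\le C(x)\Err(P_N).
\end{equation}
Indeed, the three classes account for all $n\ge2$, the function $\Err$ is increasing, and $t-C\Err(t)$ is increasing for large $t$.

From now on $k$ ranges over $\mathcal K$. The pair $(U_k,W_k)$ is determined by $U_{k+3}$, so the $\sigma$-algebras generated by the $U_k$ form a filtration to which the usual martingale arguments apply.

\subsection*{Step 2: a change of measure}
This step follows the proof of Kakutani's criterion \cite{Ka} and of its martingale version \cite[Chapter VII, \S6]{Sh}. Let $q_k(w)$ be the law of $W_k$, and $p_k(w|u)$ its conditional law given $U_k=u$. Put
$$r_k=\sqrt{\frac{q_k(W_k)}{p_k(W_k|U_k)}},\qquad h_k=\Hel\big(p_k(\cdot|U_k),q_k\big).$$
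Then $0<r_k<\infty$ almost surely, and
$$\E[r_k\mid U_k]=1-\tfrac12h_k^2,\qquad\E\big[(r_k-1)^2\mid U_k\big]\le h_k^2,\qquad\E h_k^2=h(U_k,W_k)^2.$$
By \eqref{dec}, the series $\sum h_k^2$ and $\sum(r_k-1)^2$ converge almost surely. The martingale $\sum(r_k-\E[r_k\mid U_k])$ is bounded in $L^2$, so $\sum(r_k-1)$ converges almost surely too. Hence $\prod r_k$ has a positive limit almost surely, and the union over $M\in\N$ of the sets
$$\Omega_M:=\Big\{\prod_{k\le l}r_k\ge1/M\ \text{ for all }l\Big\}$$
is conull.

\subsection*{Step 3: a tail bound}
For integers $0\le a<b$ put
$$\mathcal T(a,b)=\{n\in\mathcal T:a\le P_n<b\},\qquad G(a,b)=\pm\sum_{n\in\mathcal T(a,b)}(\zeta_n-\mu_n).$$
Since $\mu_n\le1$, the sum of $\mu_n$ over $\mathcal T(a,b)$ is at most $b-a+1\le2\ell$, where $\ell=b-a$. In particular $G(a,b)$ is well defined, though possibly infinite.

The set $\mathcal T(a,b)\cap\Lambda_k$ is determined by $U_k$. Let $G_k(U_k,W_k)$ be its contribution to $G(a,b)$, and let $\pi_k(U_k)$ be the sum of $\mu_n$ over it. Put $C_1=16A$. By \eqref{compare} and Lemma \ref{explemma}, for every $u$ and $0\le s\le s_0$,
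$$\sum_wq_k(w)\exp\big(sG_k(u,w)-C_1s^2\pi_k(u)\big)\le1.$$
The Cauchy--Schwarz inequality now gives
$$\E\Big[r_ke^{(sG_k-C_1s^2\pi_k)/2}\,\Big|\,U_k=u\Big]=\sum_w\sqrt{p_k(w|u)}\sqrt{q_k(w)e^{sG_k(u,w)-C_1s^2\pi_k(u)}}\le1.$$
So the product over $k\le l$ of the variables $r_ke^{(sG_k-C_1s^2\pi_k)/2}$ has expectation at most $1$. Restrict to $\Omega_M$ and let $l\to\infty$. By Fatou's lemma,
$$\int_{\Omega_M}e^{sG(a,b)/2}\,d\mu\le Me^{C_1s^2\ell}.$$
For $v>0$ take $s=\min(s_0,\sqrt{v/\ell})$ and apply Markov's inequality at the level $2(C_1+1)v/s$. With $C_2$ depending only on $A$, this yields
\begin{equation}\label{tail}
\mu\Big(\Omega_M\cap\big\{G(a,b)>C_2(\sqrt{\ell v}+v)\big\}\Big)\le Me^{-v}.
\end{equation}

\subsection*{Step 4: chaining}
We use the dyadic decomposition of G\'al and Koksma \cite{GK}. For $m\ge2$ and $0\le j\le m$, apply \eqref{tail} with $v=v_{m,j}:=2\log m+m-j$ to each of the $2^{m-j}$ dyadic intervals $[a,b)\subset[0,2^m)$ of length $2^j$. For given $m$ the exceptional sets have total measure at most
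$$Mm^{-2}\sum_{i\ge0}(2/e)^i.$$
So almost every $x\in\Omega_M$ avoids all of them when $m$ is large. For $1\le b\le2^m$, the interval $[0,b)$ is a disjoint union of dyadic intervals of distinct lengths. Hence, for such $x$ and $m$,
$$G(0,b)\le C_2\sum_{j=0}^m\big(\sqrt{2^jv_{m,j}}+v_{m,j}\big)=O\big(\sqrt{2^m\log m}\big).$$
As $M$ is arbitrary, almost every $x$ satisfies $G(0,b)\le C(x)\Err(b)$ for all $b\ge1$.

For the sign $+$, take $b=\lfloor P_N\rfloor+1$. Then $\mathcal T\cap[1,N]\subset\mathcal T(0,b)$, so
$$\sum_{n\in\mathcal T,\,n\le N}\zeta_n\le b+G(0,b).$$
For the sign $-$, we may assume $P_N\ge1$ and take $b=\lfloor P_N\rfloor$. Then $\mathcal T(0,b)\subset[1,N]$, and the sum of $\mu_n$ over $\mathcal T(0,b)$ is at least $b-1$. So
$$\sum_{n\in\mathcal T,\,n\le N}\zeta_n\ge b-1-G(0,b).$$
In both cases \eqref{goal} follows. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{asym}}\label{pfmain}

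Under \eqref{ar}--\eqref{ex}, Proposition \ref{decprop} gives \eqref{dec} and Lemma \ref{geom} gives $\sigma_m\le c\lambda^m$. So in all cases we may apply Theorem \ref{count} to each piece $Y_j$, with the modulus $c_j\omega$, and
$$\vre_n\le2c\lambda^{n/4}+2c_j\omega(c\lambda^{n/4}).$$
Since $\omega$ is monotone, comparison with the integral shows that
\begin{equation}\label{summable}
\sum_n\vre_n^\theta<\infty\quad\text{if $\omega$ is $\theta$-Dini.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{series} converges, then $\Psi_N^+$ is bounded by \eqref{ar} and \eqref{summable}. Hence $S_N(x)$ is bounded for almost every $x$.

Suppose that \eqref{series} diverges and $\psi(n)\to0$. For $0<\eta<1$ we have
\begin{align*}
\big(\psi(n)+\vre_n\big)^\delta&\le(1+\eta)^\delta\psi(n)^\delta+(1+\eta^{-1})^\delta\vre_n^\delta,\\
\max\big(\psi(n)-\vre_n,0\big)^\delta&\ge(1-\eta)^\delta\big(\psi(n)^\delta-\eta^{-\delta}\vre_n^\delta\big).
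\end{align*}
Together with \eqref{ar} and \eqref{summable}, this gives
$$\big(\eta_1-o(1)\big)\sum_{n\le N}\psi(n)^\delta\le\Psi_N^-(x)\le\Psi_N^+(x)\le\big(\eta_2+o(1)\big)\sum_{n\le N}\psi(n)^\delta.$$
As $\Err(t)=o(t)$, the last assertion of the theorem follows, and with it full measure. If $\psi$ does not tend to $0$, replace it by a smaller function that does and for which \eqref{series} still diverges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{asym}]
We have $\Psi_N^-\le\Psi_N\le\Psi_N^+$. By \eqref{ann} and \eqref{summable}, the difference $\Psi_N^+-\Psi_N^-$ is at most $C\sum_n(2\vre_n)^\kappa<\infty$.
\end{proof}

\section{Examples}\label{examples}

\begin{itemize}
\item The $\beta$-transformations, $\beta>1$, and the Gauss map satisfy \eqref{ar}--\eqref{ex} with $\delta=1$ for their absolutely continuous invariant measures; see \cite[\S7]{KZ}. The densities are bounded, so \eqref{ann} holds with $\kappa=1$. Thus the zero--one law and the asymptotic formula both hold for every twist satisfying the classical Dini condition.

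\smallskip
\item Let $\mu$ be the Gibbs measure of a H\"older potential on a self-conformal set in $\R^d$, generated by a finite $C^{1+\alpha}$ system with the open set condition. Such a measure need not be Ahlfors regular. Condition \eqref{em} is \cite[Theorem 1.3]{HLV}. The cylinders shrink exponentially, and the coding is weak Bernoulli with exponential rate \cite[Chapter 1]{Bow}, so \eqref{dec} holds by Remark \ref{wb}. Hence Theorem \ref{count} applies. For $d=1$, \eqref{ann} is the standard bound $\mu(B(y,t))\le Ct^\kappa$; for $d\ge2$ see the annulus estimates of \cite{HLV}. Given \eqref{ann}, Corollary \ref{asym} covers all H\"older twists. In particular, up to a null set, $x\in R_T^f(\psi)$ if and only if $\sum_n\mu\big(B(f(x),\psi(n))\big)=\infty$.

\smallskip
\item Let $T$ act on $\R^d/\Z^d$ by a diagonal matrix with integer entries $b_1,\dots,b_d\ge2$. Use Lebesgue measure and the maximum metric. This map is not conformal unless the $b_i$ are equal. For the natural partition into boxes the $\xi_n$ are independent, so \eqref{dec} is trivial. Only the boxes of order $n$ that meet $\partial E$ contribute to the left side of \eqref{em}, so one can take $a_n=O(2^{-n})$. Also \eqref{ann} holds with $\kappa=1$. For every Dini twist and every $\psi\le1/2$, Corollary \ref{asym} therefore holds with $\Psi_N=\sum_{n\le N}(2\psi(n))^d$.
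\end{itemize}

\section{Proof of Theorem \ref{sharp}}\label{pfsharp}

We ignore the at most countably many points of $X=X_\rho$ that have two codings. The digits $\xi_n$ are independent and uniform on $\{0,1\}$. In this section cylinders are taken closed. A cylinder of order $m$ has measure $2^{-m}$ and spans an interval of length $\rho^m$, and for fixed $m$ these intervals have disjoint interiors.

The value $f(x)$ will be chosen in stages while we watch the orbit of $x$. In case (a) we steer it towards the orbit, and in case (b) away from it.

\subsection*{Step 1: the scales}
Put $R_k=\omega(\rho^{2^{k+2}})$. Since $\omega$ is monotone and not $\delta$-Dini, all $R_k$ are positive and $\sum_k2^kR_k^\delta=\infty$. Let $m(k)$ be the least integer $m\ge k$ with $\rho^m\le R_k$. It is nondecreasing in $k$, and
$$\min\big(1,2^{k-1}R_k^\delta\big)\le2^{k-m(k)}\le1.$$
So $\sum_k2^{k-m(k)}$ diverges. It still diverges after we delete all $k$ with $m(k)>2k$, and then keep only the largest $k$ for each value of $m(k)$. For each $q\ge3$ it diverges along the remaining $k$ with $m(k)$ in a suitable residue class modulo $q$.

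For $q=3,4,\dots$ in turn, select from that class a finite group of values of $k$ whose terms add up to a number in $[1,2]$, starting each group far beyond the previous one. List the selected values as $4\le k_1<k_2<\cdots$. Let $q_i$ be the label of the group containing $k_i$, and put $m_i=m(k_i)$, $N_i=2^{k_i}$ and $\alpha_i=N_i2^{-m_i}$. Then
\begin{equation}\label{scales}
\begin{gathered}
q_i\le k_i\le m_i\le2k_i,\qquad m_{i+1}\ge m_i+q_i,\qquad\rho^{m_i}\le\omega(\rho^{4N_i}),\\
1\le\sum_{i:\,q_i=q}\alpha_i\le2\qquad(q\ge3).
\end{gathered}
\end{equation}
Put $N_0=1$, $\Lambda_i=\N\cap[N_{i-1},N_i)$ and $M_i=N_i+3k_i$. Note that $M_i\le\frac74N_i\le\frac78N_{i+1}$.

\subsection*{Step 2: the twist}
We define nested cylinders $D_i=D_i(x)$ of order $m_i$, with $D_1$ fixed. Given $D_i$, a rule to be specified selects a cylinder $D_i'\subset D_i$ of order at most $m_i+q_i$. The rule uses only $D_i$ and the cylinders of order $m_i+q_i$ that contain the points $T^nx$, $n\in\Lambda_i$. Then $D_{i+1}$ is the leftmost cylinder of order $m_{i+1}$ in $D_i'$. By induction $D_{i+1}$ is a function of $\xi[0,M_i)$. Let $f(x)$ be the point of $\bigcap_iD_i(x)$.

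Whatever the rule, $f$ is piecewise $\omega$-continuous. To see this, let $x,x'$ have the same first $m$ digits, and let $i$ be least with $M_i>m$. Then $D_i(x)=D_i(x')$ and $2N_i\ge m+1$. By \eqref{scales},
\begin{equation}\label{modulus}
|f(x)-f(x')|\le\rho^{m_i}\le\omega(\rho^{2m+2}).
\end{equation}
Let $Y_l$ be the set of $x$ which, for every $m\ge l$, are at distance at least $\rho^{2m}$ from both endpoints of their cylinder of order $m$. For a given $m$ this fails on a set of measure at most $2^{1-m}$, so $\bigcup_lY_l$ is conull. Suppose that $x,x'\in Y_l$ and $\rho^{2m+2}\le|x-x'|<\rho^{2m}$ with $m\ge l$. Then $x$ and $x'$ lie in the same cylinder of order $m$, and \eqref{modulus} gives $|f(x)-f(x')|\le\omega(|x-x'|)$. It remains to cut each $Y_l$ into pieces of diameter less than $\rho^{2l}$.

\subsection*{Step 3: visits to $D_i$}
For $i\ge2$ let $Z_i$ be the number of $n\in[M_{i-1},N_i)$ with $T^nx\in D_i(x)$. Write $\E_i$ for the expectation conditional on $\xi[0,M_{i-1})$. This conditioning fixes $D_i$ and leaves the later digits independent and uniform. Any cylinder $D$ satisfies $\mu(D\cap T^{-j}D)\le\mu(D)\big(2^{-j}+\mu(D)\big)$ for $j\ge1$. Hence
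\begin{equation}\label{moments}
\tfrac18\alpha_i\le\E_iZ_i\le\alpha_i\le1,\qquad\E_iZ_i^2\le3\E_iZ_i+(\E_iZ_i)^2\le4\E_iZ_i.
\end{equation}

\subsection*{Step 4: proof of (a)}
Put $\psi(n)=2\rho^{m_i+q_i}$ for $n\in\Lambda_i$. This function is nonincreasing and tends to $0$. By \eqref{scales},
$$\sum_n\psi(n)^\delta\le2^\delta\sum_i\alpha_i2^{-q_i}<\infty.$$
If $T^nx\in D_i$ for some $n\in\Lambda_i$, take the least such $n$ and let $D_i'$ be the cylinder of order $m_i+q_i$ containing $T^nx$. In this case $x\in A_n$. Otherwise let $D_i'=D_i$.

By \eqref{moments} and the Cauchy--Schwarz inequality, the conditional probability that $Z_i\ge1$ is at least $\alpha_i/32$. This event is determined by $\xi[0,M_i)$, and $\sum\alpha_i=\infty$. By L\'evy's conditional Borel--Cantelli lemma it almost surely occurs infinitely often. So $R_T^f(\psi)$ is conull.

\subsection*{Step 5: proof of (b)}
Put $l_i=\lceil\log_2q_i\rceil\le q_i$, and $\psi(n)=\rho^{m_i+l_i}$ for $n\in\Lambda_i$. Again $\psi$ is nonincreasing and tends to $0$, while
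$$\sum_n\psi(n)^\delta\ge\frac12\sum_i\alpha_i2^{-l_i}\ge\sum_{q\ge3}\frac1{4q}=\infty.$$
Consider the $2^{l_i}\ge q_i$ cylinders of order $m_i+l_i$ in $D_i$. Discard the two extreme ones. Discard also each one that contains a point $T^nx$ with $n\in\Lambda_i$, together with its immediate neighbors. If any cylinder survives, let $D_i'$ be the leftmost survivor. Then a whole interval of length $\rho^{m_i+l_i}$ separates $f(x)$ from each of these points $T^nx$, so $x\notin A_n$ for all $n\in\Lambda_i$. If none survives, let $D_i'=D_i$ and say that stage $i$ fails.

A failure requires at least $(q_i-2)/3\ge q_i/9$ visits to $D_i$ at times in $\Lambda_i$. So for $i\ge3$, either $Z_i\ge q_i/9$, or $T^nx\in D_{i-1}$ for one of the $3k_{i-1}$ times $n\in[N_{i-1},M_{i-1})$. For these $n$ the point $T^nx$ is independent of $D_{i-1}$, because $M_{i-2}\le N_{i-1}$. By \eqref{scales}, \eqref{moments} and Markov's inequality for $Z_i^2$, the probability that stage $i$ fails is at most
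$$\frac{324\,\alpha_i}{q_i^2}+3k_{i-1}2^{-k_{i-1}}.$$
This is summable by \eqref{scales}. Almost surely only finitely many stages fail, so $R_T^f(\psi)$ is null. \qed

\end{document}
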